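\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ldim}{\mathrm{Ldim}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\odd}{\exists^{\mathrm{odd}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Strongly flip-flat classes and almost-wideness]{Strongly flip-flat classes are transductions of uniformly almost-wide classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class of graphs is strongly flip-flat if every large set of vertices has a large subset that can be scattered to any prescribed distance, using a number of flips that does not depend on the distance. The notion was introduced in [Eleftheriadis, CSL 2025], where it was shown to hold for first-order transductions of uniformly almost-wide classes. The converse was conjectured in [Ghasemi et al., CSL 2026], and verified there for weakly sparse classes and for classes of structurally bounded expansion. We prove the conjecture in full. Moreover, on every strongly flip-flat class the almost-wide preimage of a graph can be computed in polynomial time. The proof adjoins to a graph all the vertex sets that are locally consistent with a neighbourhood, and describes the edge relation by a sparse circuit of bounded depth over these sets.
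\end{abstract}

\maketitle

\section{Introduction}

Wideness conditions connect the combinatorics of sparse graphs with the locality of first-order logic. They say that any large set of vertices contains many that are pairwise far apart, once a few \emph{bottleneck} vertices have been deleted. A class is \emph{uniformly quasi-wide} if the number of deletions is bounded in terms of the required distance, and \emph{uniformly almost-wide} if a single bound works for all distances. These conditions arose in work on preservation theorems~\cite{ADK,ADG,Dawar}. The stronger one holds for classes of bounded degree and for classes excluding a minor~\cite{ADK}, while the weaker one characterises nowhere density~\cite{NOdM}.

Deleting a few vertices achieves little in a dense graph. The appropriate substitute is the \emph{flip}, which complements the edges between two sets of vertices. With flips in place of deletions, uniform quasi-wideness turns into \emph{flip-flatness}, which Dreier, M\"ahlmann, Siebertz and Toru\'nczyk~\cite{DMST} showed to be equivalent to monadic stability. Uniform almost-wideness likewise turns into \emph{strong flip-flatness}. Eleftheriadis~\cite{Ele} introduced this notion in order to obtain an extension preservation theorem for dense classes. He also proved that it holds for every first-order \emph{transduction} of a uniformly almost-wide class, that is, for every class defined by a fixed formula inside coloured graphs from such a class.

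This raises the question of whether there are any other examples. Ghasemi, Grange, Kant\'e and Madelaine~\cite{GGKM} conjectured that there are none: \emph{every strongly flip-flat class is a transduction of a uniformly almost-wide class}. They showed that a strongly flip-flat class which is \emph{weakly sparse} (i.e.\ excludes some biclique as a subgraph) is itself uniformly almost-wide, and used this to confirm the conjecture for transductions of classes of bounded expansion. A short proof of the weakly sparse case was later given by Drabik, Dumas, M\"ahlmann, Przybyszewski and Toru\'nczyk~\cite{DDMPT}. We prove the conjecture without any further assumption on the class (Theorem~\ref{thm:main}). We also show that the transduction can be reversed in polynomial time (Theorem~\ref{thm:algorithm}).

The conjecture is modelled on the \emph{sparsification conjecture}, according to which monadically stable classes are transductions of nowhere dense classes; see~\cite{Pil} for a survey. Sparse preimages have been constructed for monadically stable classes of bounded cliquewidth~\cite{NOPRS}, of bounded twin-width~\cite{GPT} and, more generally, of inherently linear neighbourhood complexity~\cite{DGP}, and an approximate form of the statement is proved in~\cite{BNOS}. In the three exact results the preimages have bounded expansion. We cannot expect this in our setting, since the graphs whose girth exceeds their maximum degree already form a uniformly almost-wide class of unbounded average degree. On the other hand, a nowhere dense preimage would not be enough. Strong flip-flatness passes from a class to its transductions but not in the opposite direction, so such a preimage might need more and more bottlenecks as the distance grows. Our task is to build a preimage while keeping the number of flips independent of the distance at every step.

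The key step is to adjoin to a graph its \emph{virtual neighbourhoods}. If the class is strongly flip-flat with flips on $k$ parts, these are the sets that agree on any $2k$ vertices with the neighbourhood of some vertex. Because the same $k$ serves for all distances, each flip that we may later need reduces every virtual neighbourhood to a set of diameter at most two. It follows that the enlarged structures are still strongly flip-flat, and that the virtual neighbourhoods satisfy a sunflower lemma in which the kernel is again a virtual neighbourhood. This lemma acts as a finite form of compactness, and allows us to imitate the Cantor--Bendixson analysis of a space of types. Several ingredients are borrowed. Locally consistent sets appear in query learning~\cite{BCGS,CF}, the rank we use comes from recursive teaching~\cite{ZLHZ}, and we pass from flips to deletions by the argument of~\cite{DDMPT}.

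Section~\ref{sec:prelim} contains the definitions and the classical results that we use. In Section~\ref{sec:operations} we identify operations on structures that preserve strong flip-flatness, and in Section~\ref{sec:virtual} we study virtual neighbourhoods. The preimage is constructed in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

All structures are finite and non-empty, and their vocabularies consist of finitely many unary and binary relation symbols. We use the same letter for a structure and its domain. Graphs are simple and undirected. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighbourhood of $v$ in $G$, and $X \sd Y$ for the symmetric difference of two sets. A set of vertices is \emph{$r$-independent} in a graph $H$ if its elements are pairwise at distance greater than $r$. For $\rho \geq 1$, the graph $H^\rho$ joins distinct vertices that are at distance at most $\rho$ in $H$. Thus a $\rho r$-independent set of $H$ is $r$-independent in $H^\rho$.

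A \emph{$k$-flip} of a graph $G$ is obtained by partitioning $V(G)$ into at most $k$ parts, choosing some pairs of not necessarily distinct parts, and complementing the adjacency between each chosen pair.

\begin{definition}
Let $\C$ be a class of graphs.
\begin{itemize}
\item $\C$ is \emph{uniformly almost-wide} if there is $s \in \N$ such that for all $r,m \in \N$ there is $n \in \N$ with the following property. For every $G \in \C$ and $W \subseteq V(G)$ with $|W| \geq n$, there is a set $S$ of at most $s$ vertices such that some $m$ elements of $W \setminus S$ are $r$-independent in $G - S$.
\item $\C$ is \emph{strongly flip-flat} if there is $k \in \N$ such that for all $r,m \in \N$ there is $n \in \N$ with the following property. For every $G \in \C$ and $W \subseteq V(G)$ with $|W| \geq n$, some $m$ elements of $W$ are $r$-independent in some $k$-flip of $G$.
\end{itemize}
\end{definition}

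A class $\C$ is a \emph{transduction} of a class $\mathcal{D}$ if there is a first-order formula $\phi(x,y)$, in the vocabulary of graphs with additional unary predicates, with the following property. For every $G \in \C$ there is an expansion $G^*$ of a graph in $\mathcal{D}$ such that, up to isomorphism, $V(G) \subseteq V(G^*)$ and distinct $u,v \in V(G)$ are adjacent in $G$ exactly when $G^* \models \phi(u,v)$. Some authors also allow the vertices to be copied a bounded number of times. As we note after Theorem~\ref{thm:main}, this does not affect our result.

Our construction passes through structures with several binary relations. For these it is convenient to record only the pairs on which a flip leaves something to be specified.

\begin{definition}
Let $A$ be a structure and $H$ a graph on the same domain. Call a pair $(u,v)$ \emph{distant} if $\dist_H(u,v)>1$. We say that $H$ is a \emph{$k$-guard} of $A$ if the domain has a colouring with at most $k$ colours such that, for every binary relation $R$ of $A$, whether a distant pair $(u,v)$ lies in $R$ depends only on the colours of $u$ and $v$.

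A class $\C$ of structures over a common vocabulary is \emph{flat with budget $k$} if for all $r,m \in \N$ there is $n \in \N$ such that for every $A \in \C$ and $W \subseteq A$ with $|W| \geq n$, some $m$ elements of $W$ are $r$-independent in some $k$-guard of $A$. It is \emph{flat} if it is flat with some budget.
\end{definition}

We always regard a guard as equipped with its colouring. A pair $(P,Q)$ of colour classes is \emph{$R$-full} if some distant pair in $P \times Q$ lies in $R$. In that case every distant pair in $P \times Q$ does.

\begin{lemma}\label{lem:guards}
A class of graphs is strongly flip-flat if, and only if, it is flat.
\end{lemma}

\begin{proof}
Let $H$ be a $k$-flip of $G$. Two distinct vertices that are non-adjacent in $H$ are adjacent in $G$ exactly when their parts were flipped, so $H$ is a $k$-guard of $G$. Conversely, let $H$ be a $k$-guard of $G$. Flipping the $E$-full pairs of colour classes gives a $k$-flip of $G$ which is a subgraph of $H$. Distances in this flip are at least those in $H$.
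\end{proof}

We use locality in the following well-known form. It follows from Gaifman's theorem~\cite{Gaifman} by colouring each element with the type, of suitable quantifier rank, of a ball around it.

\begin{theorem}[Locality]\label{thm:locality}
For every first-order formula $\phi(x,y)$ there are $\rho,c \geq 1$ such that every structure has a colouring with at most $c$ colours with the following property. If $u$ and $v$ are at distance greater than $\rho$ in the Gaifman graph, then the truth of $\phi(u,v)$ depends only on their colours.
\end{theorem}

Finally, let $F$ be a family of subsets of a set $V$. Its \emph{Littlestone dimension}~\cite{Lit} is defined inductively. We have $\Ldim(F) \geq 0$ if $F$ is non-empty, and $\Ldim(F) \geq j+1$ if for some $a \in V$ both $\{q \in F : a \in q\}$ and $\{q \in F : a \notin q\}$ have dimension at least $j$. A \emph{ladder of length $n$} in $F$ consists of $a_1,\dots,a_n \in V$ and $q_1,\dots,q_n \in F$ such that $a_i \in q_j$ exactly when $i \leq j$. The next theorem goes back to Shelah; see~\cite{Hodges} for a finitary proof.

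\begin{theorem}\label{thm:ladder}
For every $n$ there is $d$ such that every family of sets without a ladder of length $n$ has Littlestone dimension at most $d$.
\end{theorem}

\section{Flatness is preserved by choice and by sparse pairing}\label{sec:operations}

It is to be expected that flatness survives first-order definitions, as in~\cite[Proposition~4.4]{Ele}. We need two further operations that go beyond these. The first selects witnesses according to a linear order. Adding the order itself would destroy flatness, but adding the selected witnesses does not.

\begin{lemma}\label{lem:closure}
Let $\C$ be a flat class. Applying any one of the following operations to the members of $\C$ gives a flat class:
\begin{enumerate}
\item passing to an induced substructure, forgetting relations, or adding a fixed number of arbitrary unary relations;
\item adding the binary relation defined by a fixed first-order formula $\phi(x,y)$;
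\item for a fixed binary symbol $R$, choosing a linear order on the domain and adding the graph of the partial function $f(u) := \min\{v : R(u,v)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate, since a guard restricts to a guard of any induced substructure and places no condition on unary relations. For the other items, let $H$ be a $k$-guard of $A \in \C$. It suffices to show that $H^\rho$ is a $k'$-guard of the expanded structure, where $\rho$ and $k'$ depend only on $k$, the vocabulary and the operation.

For (2), let $A'$ be the structure with the unary relations of $A$, the colour classes, the edge relation of $H$, and the restriction of each binary relation of $A$ to the pairs that are not distant. The Gaifman graph of $A'$ is $H$. Each binary relation $R$ of $A$ has a quantifier-free definition in $A'$ that depends only on the list of $R$-full pairs of colours. Hence $\phi$ translates into one of finitely many formulas over $A'$. Take $\rho$ and $c$ as in Theorem~\ref{thm:locality}, large enough for all of these formulas. With the common refinement of the two colourings, $H^\rho$ is a $kc$-guard of the expansion.

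For (3), distances are measured in $H$. For each colour class $P$, let $a_P$ be its least element, and let $b_P$ be its least element at distance greater than $2$ from $a_P$, if there is one. Let $S$ be the set of all these elements, so that $|S| \leq 2k$. We claim that if $v=f(u)$ and $\dist(u,v)>3$ then $v \in S$. Let $P$ be the class of $v$. As $(u,v)$ is distant and lies in $R$, we have $R(u,w)$ for all $w \in P \setminus N_H[u]$. So $v$ is the least element of $P \setminus N_H[u]$. If $a_P \notin N_H[u]$ then $v=a_P$. Otherwise $\dist(a_P,v)>2$, so $b_P$ exists and $b_P \leq v$. In this case $b_P \notin N_H[u]$, because $\dist(a_P,b_P)>2$, and therefore $v=b_P$. This proves the claim.

Now refine the colouring by recording, for each $u$, which element of $S$ is equal to $u$ and which is equal to $f(u)$, if any. By the claim, $H^3$ is a $k(2k+1)^2$-guard of the expansion.
\end{proof}

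The second operation turns the pairs of a relation into new elements. Call a binary relation $R$ \emph{$t$-sparse} if there are no sets $X,Y$ of size $t$ with $X \times Y \subseteq R$. The following is a directed version of~\cite[Lemma~3.1]{DDMPT}, with the same proof.

\begin{lemma}\label{lem:sparse}
Let $H$ be a $k$-guard of $A$, and let $R$ be a $t$-sparse relation of $A$. There is a set $S$ of at most $2kt^2$ elements such that $\dist_H(u,v) \leq 3$ for all $(u,v) \in R$ with $u,v \notin S$.
\end{lemma}

\begin{proof}
Put into $S$ every colour class with fewer than $t^2$ elements. For every other class $P$, put into $S$ each $u \in A$ such that $R(u,w)$ fails for fewer than $t$ elements $w \in P$. There are fewer than $t$ such $u$, since any $t$ of them would be related to at least $t^2-t(t-1)=t$ common elements. Symmetrically, put into $S$ each $v \in A$ such that $R(w,v)$ fails for fewer than $t$ elements $w \in P$. Then $|S| \leq 2kt^2$.

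Let $(u,v) \in R$ be distant with $u,v \notin S$, and let $P$ and $Q$ be the classes of $u$ and $v$. The sets $\{x \in P : \neg R(x,v)\}$ and $\{y \in Q : \neg R(u,y)\}$ both have at least $t$ elements. So we can pick $x$ from the first and $y$ from the second with $\neg R(x,y)$. The pairs $(u,y)$, $(x,y)$ and $(x,v)$ lie in $P \times Q$ but not in $R$. Since $(P,Q)$ is $R$-full, none of them is distant, and so $\dist_H(u,v) \leq 3$.
\end{proof}

As observed in~\cite{DDMPT}, this gives the main theorem of~\cite{GGKM}.

\begin{corollary}[\cite{GGKM}]\label{cor:weaklysparse}
A flat class of graphs that excludes some $K_{t,t}$ as a subgraph is uniformly almost-wide.
\end{corollary}

\begin{proof}
Let $k$ be a budget and put $s:=2kt^2$. Given a large set $W \subseteq V(G)$, take a $k$-guard in which $m+s$ elements of $W$ are $3r$-independent, and let $S$ be given by Lemma~\ref{lem:sparse} for the edge relation. At least $m$ of these elements lie outside $S$, and they are $r$-independent in $G-S$.
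\end{proof}

For a binary relation $R$ of $A$, write $A \langle R \rangle$ for the structure on the disjoint union $A \sqcup R$ which has the relations of $A$, together with two binary relations linking each pair in $R$ to its first and to its second coordinate.

\begin{lemma}\label{lem:pairs}
Let $\C$ be a flat class, and suppose that $R$ is $t$-sparse in every member of $\C$. Then $\{A\langle R\rangle : A \in \C\}$ is flat.
\end{lemma}

\begin{proof}
Let $k$ be a budget for $\C$ and put $s:=2kt^2$. Given a $k$-guard $H$ of $A \in \C$, take $S$ as in Lemma~\ref{lem:sparse}. Form $H'$ from $H^3$ by adding each pair $e \in R$ as a vertex, adjacent to those of its coordinates that lie outside $S$. Give each element of $S$ its own colour, keep the old colours on $A \setminus S$, and give each pair a new colour that records which element of $S$, if any, occupies each coordinate. This makes $H'$ a guard of $A\langle R\rangle$ with at most $k+s+(s+1)^2$ colours. If a pair has two neighbours in $H'$ then they are adjacent in $H^3$. Hence distances between elements of $A$ are the same in $H'$ as in $H^3$.

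Fix $r$ and $m$. Choose $n$ such that among any $n$ elements of a member of $\C$, some $m+s$ are $3(r+2)$-independent in some $k$-guard. Let $W$ be a set of at least $n+n^2$ elements of $A\langle R\rangle$. If $|W \cap A| \geq n$, then we take such a guard $H$ for $W \cap A$, and $H'$ is as required. Otherwise $W$ contains $n^2$ pairs, and so for some $i \in \{1,2\}$ it contains $n$ pairs with distinct $i$-th coordinates. Take a $k$-guard $H$ in which $m+s$ of these coordinates are $3(r+2)$-independent. At least $m$ of them lie outside $S$. These are $(r+2)$-independent in $H'$ and adjacent to their pairs, so the corresponding pairs are $r$-independent in $H'$.
\end{proof}

\section{Flatness is preserved by adding virtual neighbourhoods}\label{sec:virtual}

From now on we fix a strongly flip-flat class of graphs $\C$ and, by Lemma~\ref{lem:guards}, a budget $k$ for it. The letter $G$ denotes a member of $\C$ with vertex set $V$ and edge relation $E$. All numerical bounds below may depend on $\C$ and $k$, but not on $G$.

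\begin{definition}
A set $q \subseteq V$ is a \emph{virtual neighbourhood} of $G$ if for every $T \subseteq V$ with $|T| \leq 2k$ there is $v \in V$ such that $q \cap T = N_G(v) \cap T$. We write $K$ for the family of all virtual neighbourhoods of $G$. The structure $\widehat{G}$ has domain $V \sqcup K$, a unary predicate for $V$, the relation $E$ on $V$, and the membership relation between $V$ and $K$.
\end{definition}

Clearly $K$ contains the neighbourhood of every vertex. We first show that a guard treats virtual neighbourhoods much as it treats real ones. Given a $k$-guard $H$ of $G$ and a colour class $P$, let $U_P$ be the union of the classes $Q$ for which $(P,Q)$ is $E$-full. Say that $X \subseteq V$ is \emph{$H$-small} if any two of its elements are at distance at most $2$ in $H$.

\begin{lemma}\label{lem:small}
Let $H$ be a $k$-guard of $G$. For every $q \in K$ there is a colour class $P$ such that $q \sd U_P$ is $H$-small.
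\end{lemma}

\begin{proof}
Suppose not. For each class $P$ pick two elements of $q \sd U_P$ at distance greater than $2$ in $H$, and let $T$ be the set of all the picked vertices. As $|T| \leq 2k$, some neighbourhood $N_G(v)$ agrees with $q$ on $T$. Let $P$ be the class of $v$. The two vertices picked for $P$ then lie in $N_G(v) \sd U_P$. By the definition of a guard this set is contained in $N_H[v]$, a contradiction.
\end{proof}

To scatter many virtual neighbourhoods it is now enough to scatter one well-chosen vertex for each of them.

\begin{lemma}\label{lem:scatter}
For all $r,m \in \N$ there is $M \in \N$ such that for every $F \subseteq K$ with $|F| \geq M$ there are a $k$-guard $H$ of $G$, a colour class $P$, and distinct $q_1,\dots,q_m \in F$ for which the sets $q_i \sd U_P$ are non-empty, $H$-small, and pairwise at distance greater than $r$ in $H$.
\end{lemma}

\begin{proof}
Choose $n$ such that among any $n$ vertices of a graph in $\C$, some $k(m+2)$ are $(r+4)$-independent in some $k$-guard. Let $M:=2^n$ and $F_0:=F$. For $i=1,\dots,n$, pick a vertex $a_i$ that belongs to some but not all members of $F_{i-1}$. This splits $F_{i-1}$ into two non-empty parts. Let $F_i$ be a largest one, and pick $q_i$ from the other. The process does not get stuck, as $|F_i| \geq 2^{n-i}$. By construction,
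\[ a_i \in q_i \sd q_j \quad \text{whenever } i<j. \]
In particular the $q_i$ are distinct. So are the $a_i$, since for $i<j$ the vertex $a_j$ splits $F_{j-1}$ while $a_i$ does not.

Take a $k$-guard $H$ in which $k(m+2)$ of the $a_i$ are $(r+4)$-independent. By Lemma~\ref{lem:small} and the pigeonhole principle, there is a class $P$ such that $X_i := q_i \sd U_P$ is $H$-small for $m+2$ of the corresponding indices. Renumber these as $1,\dots,m+2$, keeping their order. For $i \leq m+1$ we have $a_i \in q_i \sd q_{m+2} = X_i \sd X_{m+2}$. The $H$-small set $X_{m+2}$ contains at most one of $a_1,\dots,a_{m+1}$, so $a_i \in X_i$ for at least $m$ indices $i$. For these indices $X_i$ lies within distance $2$ of $a_i$, and hence the sets $X_i$ are pairwise at distance greater than $r$.
\end{proof}

\begin{corollary}\label{cor:hatflat}
The class $\{\widehat{G} : G \in \C\}$ is flat.
\end{corollary}

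\begin{proof}
Let $H$ be a $k$-guard of $G$, and for each $q \in K$ choose a class $P(q)$ such that $X(q):=q \sd U_{P(q)}$ is $H$-small. Form $\widehat{H}$ from $H$ by adding each $q \in K$ as a vertex with neighbourhood $X(q)$, and give $q$ a new colour that records $P(q)$. A vertex outside $X(q)$ belongs to $q$ exactly when it belongs to $U_{P(q)}$, so $\widehat{H}$ is a $2k$-guard of $\widehat{G}$. Since the sets $X(q)$ are $H$-small, distances between elements of $V$ are the same in $\widehat{H}$ as in $H$.

A large subset $W$ of $\widehat{G}$ has a large intersection with $V$ or with $K$. In the first case we obtain $H$ from the flatness of $\C$. In the second we obtain $H$, $P$ and $q_1,\dots,q_m$ from Lemma~\ref{lem:scatter}, and choose $P(q_i)=P$ for all $i$. Either way, $m$ elements of $W$ are $r$-independent in $\widehat{H}$.
\end{proof}

Say that distinct sets $q_1,\dots,q_t$ form a \emph{sunflower with kernel $z$} if the sets $q_i \sd z$ are pairwise disjoint. The reason for passing from neighbourhoods to virtual neighbourhoods is that the latter contain their own kernels.

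\begin{corollary}\label{cor:sunflower}
For every $t \in \N$ there is $\beta(t) \geq t$ such that among any $\beta(t)$ members of $K$, some $t$ form a sunflower with a kernel in $K$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:scatter} with $r=1$ and $m=\max(t,2k+1)$. The resulting sets $q_i$ form a sunflower with kernel $U_P$. Any set $T$ of at most $2k$ vertices misses some $q_i \sd U_P$. Then $U_P$ agrees on $T$ with $q_i$, and hence with a neighbourhood. So $U_P \in K$.
\end{proof}

\begin{corollary}\label{cor:ldim}
There is $d \geq 1$ such that $\Ldim(K) \leq d$ for every $G \in \C$.
\end{corollary}

\begin{proof}
For any four sets of a ladder, some vertex belongs to exactly two of them, so they do not form a sunflower. Hence $K$ has no ladder of length $\beta(4)$, and Theorem~\ref{thm:ladder} applies.
\end{proof}

\section{Strongly flip-flat classes have almost-wide preimages}\label{sec:main}

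We keep the notation of Section~\ref{sec:virtual}, including $\beta$ and $d$. The plan is as follows. We assign to each $q \in K$ a bounded rank and a \emph{cell} $O(q) \subseteq K$, in which $q$ is the only element of top rank. For a vertex $u$, the set $\{q \in K : u \in q\}$ turns out to be a sum modulo $2$ of boundedly many cells. So adjacency in $G$ reduces to membership in cells. Each cell is in turn assembled from cells of lower rank. Their number is unbounded, but the relation that says which ones are used is sparse. This describes $G$ by a sparse circuit of bounded depth. As we build the circuit from $\widehat{G}$ using only the operations of Section~\ref{sec:operations}, the circuits form a flat class, and Corollary~\ref{cor:weaklysparse} makes this class uniformly almost-wide.

For $q \in K$ and $T \subseteq V$ write $[q]_T := \{p \in K : p \cap T = q \cap T\}$. Put $K_0:=K$, and let $K_{j+1}$ be the set of those $q \in K_j$ such that $[q]_T \cap K_j \neq \{q\}$ for every $T \subseteq V$ with $|T| \leq d$.

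\begin{lemma}\label{lem:rank}
The set $K_{d+1}$ is empty.
\end{lemma}

\begin{proof}
We show by induction on $j \leq d+1$ that $\Ldim([q]_T) \geq j$ whenever $q \in K_j$ and $|T| \leq d+1-j$. This is trivial for $j=0$. Let $q \in K_{j+1}$ and $|T| \leq d-j$. There is some $p \in [q]_T \cap K_j$ other than $q$. Pick $a \in p \sd q$. Then $a$ splits $[q]_T$ into $[p]_{T \cup \{a\}}$ and $[q]_{T \cup \{a\}}$, both of which have dimension at least $j$ by the induction hypothesis. This completes the induction. An element of $K_{d+1}$ would now give $\Ldim(K) \geq d+1$ by taking $T=\emptyset$, contrary to Corollary~\ref{cor:ldim}.
\end{proof}

\begin{definition}
The \emph{rank} $\rk(q) \in \{0,\dots,d\}$ of $q \in K$ is the largest $j$ such that $q \in K_j$. A tuple in $V^d$, with set of entries $T$, \emph{isolates} $q$ if every element of $[q]_T \setminus \{q\}$ has smaller rank than $q$. Such a tuple exists because $q \notin K_{\rk(q)+1}$. Fix a linear order on $V$, and let $\tau(q)=(\tau_1(q),\dots,\tau_d(q))$ be the lexicographically least tuple that isolates $q$. The \emph{cell} of $q$ is
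\[ O(q) := [q]_{\{\tau_1(q),\dots,\tau_d(q)\}}. \]
\end{definition}

Call $Z \subseteq K$ \emph{$\ell$-simple} if there is a set $T$ of at most $\ell$ vertices such that $Z$ is a union of sets of the form $[q]_T$. Cells are $d$-simple, and a Boolean combination of an $\ell$-simple and an $\ell'$-simple set is $(\ell+\ell')$-simple. If $q_1,\dots,q_t \in K$ form a sunflower with kernel $z \in K$, then a set of $\ell$ vertices meets at most $\ell$ of the sets $q_i \sd z$. Consequently, for every $\ell$-simple set $Z$,
\begin{equation}\label{eq:limit}
q_i \in Z \iff z \in Z \qquad \text{for all but at most $\ell$ indices $i$.}
\end{equation}

For $D \subseteq K$, let $\Sigma(D)$ be the set of those $p \in K$ that lie in $O(z)$ for an odd number of $z \in D$. Note that $\Sigma(D \sd D') = \Sigma(D) \sd \Sigma(D')$.

\begin{lemma}\label{lem:sum}
For every $\ell$ there is $b(\ell) \geq 1$ such that for every $\ell$-simple set $Z \subseteq K$ there is a unique set $D(Z) \subseteq K$ with $Z = \Sigma(D(Z))$. Moreover, $|D(Z)| \leq b(\ell)$, and if all elements of $Z$ have rank at most $j$ then so do all elements of $D(Z)$.
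\end{lemma}

\begin{proof}
If $D$ is non-empty, then an element of $D$ of maximum rank lies in its own cell and in the cell of no other element of $D$, so $\Sigma(D)$ is non-empty. Applying this to the symmetric difference of two candidates gives uniqueness.

For the rest we use induction on $j \in \{-1,0,\dots,d\}$, for all $\ell$ simultaneously, with a bound on $|D(Z)|$ that depends on $\ell$ and $j$. If $j=-1$ then $Z$ is empty and we take $D(Z)=\emptyset$. Otherwise, let $Y$ be the set of elements of $Z$ of rank $j$, and put $n:=\beta(\ell+d+2)$. We claim that $|Y|<n$. If not, then $\ell+d+2$ elements of $Y$ form a sunflower with a kernel $z \in K$. By~\eqref{eq:limit} applied to $Z$ we have $z \in Z$. By~\eqref{eq:limit} applied to $O(z)$, at least two members of the sunflower lie in $O(z)$. One of them differs from $z$, so $\rk(z)>j$. This contradicts $z \in Z$.

The set $\Sigma(Y)$ has no elements of rank greater than $j$, and its elements of rank $j$ are exactly those of $Y$. Hence all elements of $Z' := Z \sd \Sigma(Y)$ have rank at most $j-1$. As $Z'$ is $(\ell+dn)$-simple, the induction hypothesis applies to it, and $D(Z):=Y \cup D(Z')$ is as required.
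\end{proof}

Applied to a cell, Lemma~\ref{lem:sum} just returns that cell. To break cells down further we cover them greedily, starting from the top rank.

\begin{definition}
The \emph{children} of $q \in K$ are defined by downward induction on rank. An element $p \in O(q) \setminus \{q\}$ is a child of $q$ if there is no child $p'$ of $q$ with $\rk(p')>\rk(p)$ and $p \in O(p')$.
\end{definition}

Two facts are immediate from the definition. First, the cell of a child of $q$ contains no other child of $q$. Second, every element of $O(q) \setminus \{q\}$ lies in the cell of some child of $q$, so that
\begin{equation}\label{eq:cell}
O(q) = \{q\} \cup \bigcup_{p \text{ a child of } q} \big(O(p) \cap O(q)\big).
\end{equation}

\begin{lemma}\label{lem:children}
Two distinct elements of $K$ have fewer than $\beta(d+2)$ common children.
\end{lemma}

\begin{proof}
Suppose that $q$ and $q'$ have $\beta(d+2)$ common children. Then $d+2$ of these form a sunflower with a kernel $z \in K$. They all lie in $O(q)$, so $z \in O(q)$ by~\eqref{eq:limit}. If $z \neq q$, then $z \in O(p)$ for some child $p$ of $q$. By~\eqref{eq:limit} again, $O(p)$ contains at least two members of the sunflower. This is impossible, as they are children of $q$. Hence $z=q$, and the same argument gives $z=q'$.
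\end{proof}

We can now define the preimage. Let $b:=b(2d)$, and put
\[ R_0 := \{(v,N_G(v)) : v \in V\}, \qquad R_1 := \{(q,p) \in K^2 : p \text{ is a child of } q\}. \]
For $v \in V$ and $e=(q,p) \in R_1$, let
\[ D_v := D(\{y \in K : v \in y\}), \qquad D_e := D(O(p) \cap O(q)). \]
Both arguments are $2d$-simple, so $D_v$ and $D_e$ have at most $b$ elements. Moreover, every element of $D_e$ has rank at most $\rk(p)$, which is less than $\rk(q)$.

\begin{definition}
The graph $G^*$ has vertex set $V \sqcup K \sqcup R_0 \sqcup R_1$ and the following edges:
\begin{itemize}
\item each $v \in V$ is joined to every element of $D_v$;
\item each pair in $R_0$ is joined to its two coordinates;
\item each pair $e=(q,p) \in R_1$ is joined to $q$ and to every element of $D_e$.
\end{itemize}
When evaluating formulas in $G^*$ we expand it by unary predicates for $V$, $R_0$, $R_1$ and $K_0,\dots,K_d$.
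\end{definition}

\begin{lemma}\label{lem:wide}
The class $\{G^* : G \in \C\}$ is uniformly almost-wide.
\end{lemma}

\begin{proof}
We obtain $G^*$ from $\widehat{G}$ by a fixed sequence of operations, each of which preserves flatness. The structures $\widehat{G}$ form a flat class by Corollary~\ref{cor:hatflat}.

First add $K_0,\dots,K_d$ as unary relations. The statement that $(a_1,\dots,a_d)$ isolates $q$ is then first-order. Next we add the graphs of $\tau_1,\dots,\tau_d$ in turn. Once those of $\tau_1,\dots,\tau_{i-1}$ are present, the relation
\[ \{(q,a) \in K \times V : (\tau_1(q),\dots,\tau_{i-1}(q),a) \text{ extends to a tuple that isolates } q\} \]
is first-order definable, and $\tau_i(q)$ is the least element to which it relates $q$. So the graph of $\tau_i$ can be added by items (2) and (3) of Lemma~\ref{lem:closure}, using any linear order that extends the one on $V$.

Now the relation $p \in O(q)$ is definable. So is $R_1$, by unfolding the induction over the $d+1$ ranks, and so is $R_0$. We add the relation $R := R_0 \cup R_1$. It is $\beta(d+2)$-sparse, by Lemma~\ref{lem:children} and because it relates each element of $V$ to only one element. By Lemma~\ref{lem:pairs} we may therefore add the pairs in $R$ as new elements, linked to their coordinates.

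In the resulting structure, the relation $z \in D_x$ between $x \in V \cup R_1$ and $z \in K$ is definable. Indeed, the set that $D_x$ represents is definable from $x$. By the uniqueness in Lemma~\ref{lem:sum}, we have $z \in D_x$ exactly when there are at most $b$ distinct elements $z_1,\dots,z_n \in K$, with $z$ among them, such that $\Sigma(\{z_1,\dots,z_n\})$ equals this set. It follows that the edge relation of $G^*$ is definable. Adding it and forgetting all other relations, we conclude that $\{G^* : G \in \C\}$ is flat.

Finally, $K$ is an independent set of $G^*$, and every vertex outside $K$ has degree at most $b+1$. So $G^*$ contains no complete bipartite subgraph with $b+2$ vertices on each side, and Corollary~\ref{cor:weaklysparse} applies.
\end{proof}

\begin{lemma}\label{lem:decode}
There is a first-order formula $\phi(x,y)$ such that for all $G \in \C$ and $u,v \in V$, the vertices $u$ and $v$ are adjacent in $G$ if, and only if, $G^* \models \phi(u,v)$.
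\end{lemma}

\begin{proof}
Write $\odd z\, \psi$ for the first-order formula saying that the number of $z$ satisfying $\psi$ is odd and at most $b$, and write $E^*$ for the edge relation of $G^*$. Let $\mathrm{top}(e,x)$ say that $e \in R_1$ and that $x$ is its neighbour of greatest rank. Let $\mathrm{low}(e,z)$ say that $e \in R_1$ and that $z$ is one of its other neighbours. For $e=(q,p)$, these formulas define $\{q\}$ and $D_e$ respectively. Put $\omega_0(x,y) := (x=y)$ and
\[ \omega_{j+1}(x,y) := (x=y) \lor \exists e\, \big[\mathrm{top}(e,x) \land \odd z\, (\mathrm{low}(e,z) \land \omega_j(z,y))\big]. \]
We claim that for all $q,y \in K$ with $\rk(q) \leq j$,
\[ G^* \models \omega_j(q,y) \iff y \in O(q). \]
This holds for $j=0$, since the cell of an element $q$ of rank $0$ is $\{q\}$. Suppose that $\rk(q) \leq j+1$, and let $e=(q,p) \in R_1$. All elements of $D_e$ have rank at most $j$. By the induction hypothesis, the subformula beginning with $\odd z$ therefore holds of $e$ and $y$ exactly when $y \in \Sigma(D_e) = O(p) \cap O(q)$. The claim for $j+1$ follows from~\eqref{eq:cell}.

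Let $\mathrm{nb}(v,w)$ say that $w \in K$ and that $v$ and $w$ have a common neighbour in $R_0$. For $v \in V$ this holds exactly when $w=N_G(v)$. Define
\[ \phi(x,y) := \exists w\, \big[\mathrm{nb}(y,w) \land \odd z\, (K_0(z) \land E^*(x,z) \land \omega_d(z,w))\big]. \]
The neighbours of $u \in V$ that lie in $K$ are the elements of $D_u$. By the claim, $\phi(u,v)$ thus holds exactly when $N_G(v) \in \Sigma(D_u)$, that is, when $u \in N_G(v)$.
\end{proof}

The conjecture of~\cite{GGKM} now follows.

\begin{theorem}\label{thm:main}
A class of graphs is strongly flip-flat if, and only if, it is a transduction of a uniformly almost-wide class of graphs.
\end{theorem}

\begin{proof}
The forward implication is given by Lemmas~\ref{lem:wide} and~\ref{lem:decode}. The converse is~\cite[Proposition~4.4]{Ele}, and can also be seen as follows. If $S$ is a set of at most $s$ vertices of a graph, then removing all edges that meet $S$ gives an $(s+2^s)$-guard. Here each element of $S$ has its own colour, and the other vertices are coloured by their neighbourhoods in $S$. So a uniformly almost-wide class is flat. Its transductions are flat by Lemma~\ref{lem:closure}, and hence strongly flip-flat by Lemma~\ref{lem:guards}.
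\end{proof}

The theorem remains true if transductions are allowed to copy vertices. The forward implication does not use copying. For the converse, adding a copy of the vertex set is the instance of Lemma~\ref{lem:pairs} in which $R$ is equality on that set.

Although virtual neighbourhoods are defined as arbitrary sets of vertices, the construction is also efficient.

\begin{theorem}\label{thm:algorithm}
For every strongly flip-flat class $\C$ there are a uniformly almost-wide class $\mathcal{D}$, a first-order formula $\phi(x,y)$, and a polynomial-time algorithm with the following property. Given $G \in \C$, the algorithm outputs an expansion $G^*$ of a graph in $\mathcal{D}$ by unary predicates, such that $V(G) \subseteq V(G^*)$ and $\phi$ defines the edge relation of $G$ on $V(G)$.
\end{theorem}

\begin{proof}
A family that shatters a set of size $j$ has Littlestone dimension at least $j$. So by Corollary~\ref{cor:ldim}, the sets shattered by the neighbourhoods of a graph in $\C$ have bounded size. Any number greater than a budget is again a budget. We may therefore run the construction with a budget $k$ so large that the neighbourhoods shatter no set of size $2k$.

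Let $V=\{v_1,\dots,v_n\}$ and $V_i:=\{v_1,\dots,v_i\}$. Let $L_i$ be the family of those $q \subseteq V_i$ that agree with some neighbourhood of $G$ on each set of at most $2k$ vertices of $V_i$. Then $L_0=\{\emptyset\}$ and $L_n=K$. A set of size $2k$ shattered by $L_i$ would be shattered by the neighbourhoods, so $|L_i| \leq (n+1)^{2k}$ by the Sauer--Shelah lemma~\cite{Sauer,Shelah}. Every member of $L_{i+1}$ has the form $q$ or $q \cup \{v_{i+1}\}$ with $q \in L_i$, and each candidate can be tested in polynomial time. Hence $K$ can be listed in polynomial time.

The ranks and cells are then found by searching through $V^d$, the children by following their definition, and the sets $D_v$ and $D_e$ by the recursion in the proof of Lemma~\ref{lem:sum}. This yields $G^*$, and Lemmas~\ref{lem:wide} and~\ref{lem:decode} provide $\mathcal{D}$ and $\phi$.
\end{proof}

\section{Conclusion}

Strong flip-flatness was defined by analogy with uniform almost-wideness, and Theorem~\ref{thm:main} shows that the analogy is exact: a bounded number of flips can always be traced back to a bounded number of bottleneck vertices in a sparse preimage. The uniformity of the budget enters the proof in two ways. It lets us fix the family of virtual neighbourhoods before any distance is chosen, and it is carried through each later operation to give a uniform bound on the number of bottlenecks. The bound that we obtain depends not only on the budget $k$, but also on how large a set must be before it can be scattered to distance five, through the quantities $\beta$ and $d$. We do not know whether the number of bottlenecks can be bounded in terms of $k$ alone. It would also be interesting to find a condition on flips that singles out, among the strongly flip-flat classes, the transductions of classes excluding a minor.

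\end{document}
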